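\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cm}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Opening speeds in the unstable Muskat problem]{A necessary and sufficient condition for the semiclassical energy estimate in the unstable Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among all measurable opening speeds $c(x)$ lying between two positive constants, we determine those for which the energy inequality of Arnaiz, Castro and Faraco holds in their linear model of the Muskat mixing zone. The criterion is a single condition of Morrey type, with no restriction on the size or the oscillation of $c$. If $\sup c<2$, the integrated inequality holds exactly when $c$ has $1/c(x)$ derivatives in uniformly local $L^2$. The Cauchy problem is then globally well posed and loses exactly $1/c(x)$ derivatives.
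\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent When a heavy fluid lies above a lighter one in a porous medium, the Muskat problem for the interface is ill posed in Sobolev spaces \cite{CG}, and one expects the interface to be replaced by a mixing zone \cite{Otto}. Weak solutions with such a zone were obtained through convex integration by Sz\'ekelyhidi \cite{Sze} for a flat interface, and by Castro, C\'ordoba and Faraco \cite{CCF} for $H^5$ graphs. In \cite{CCF} the zone is a strip of half-width $tc$, with $1\le c<2$, around a curve that solves a nonlocal equation with a loss of one derivative. (The piecewise constant subsolutions of \cite{FSz,NSz,LM} do not go through this equation.)

Arnaiz, Castro and Faraco \cite{ACF} isolated the mechanism behind this loss in the model
\begin{equation}\label{eq}
\partial_t f=t^{-1}d(x,tD)f,\qquad d(x,\xi)=\frac{|\xi|}{1+c(x)|\xi|},
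\end{equation}
where $b(x,tD)f(x)=\int e^{2\pi ix\xi}b(x,t\xi)\widehat f(\xi)\,d\xi$. Throughout this paper $c:\R\to\R$ is measurable and
\[
0<c_-:=\operatorname{ess\,inf}c\le c_+:=\operatorname{ess\,sup}c<\infty .
\]
Unless stated otherwise, a \emph{solution} is a function $f\in C^1((0,\infty);L^2)$ satisfying \eqref{eq}. Its value at one positive time can be prescribed freely (Section \ref{s:meas}). Put
\[
p(x,\xi)=(1+c(x)|\xi|)^{1/c(x)},\qquad q=1/p,\qquad E(t)=\|q(x,tD)f(t)\|_{L^2}^2 .
\]
For constant $c$ the energy $E$ is conserved, which expresses a loss of $1/c$ derivatives. The main theorem of \cite{ACF} states that, for some $C,T>0$,
\begin{equation}\label{acf}
E'(t)\le C E(t),\qquad 0<t\le T .
\end{equation}
It assumes that $c_+<2$, that $1/c_--1/c_+<1$, and that $c$ (minus a constant) has more than $3/2+1/c_-$ derivatives in $L^\infty$ or in $L^2$. We know of no later work that weakens these hypotheses. Here we remove the first two and replace the third by a condition that is necessary and sufficient.

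Fix an even $\varphi_0\in C_c^\infty((-2,2))$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ on $[-1,1]$. Set $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\ge1$, and $\Delta_j=\varphi_j(D)$. The H\"older--Zygmund space $C^s_*$, $s>0$, has norm $\sup_j2^{js}\|\Delta_ju\|_\infty$.

\begin{definition}
For integers $\nu\ge0$ let
\[
\omega_\nu(c)^2=\sup_{|I|=2^{-\nu}}\frac1{|I|}\int_I\sum_{j>\nu}4^{(j-\nu)/c(x)}|\Delta_jc(x)|^2\,dx ,
\]
where $I$ runs over intervals. We call $c$ \emph{$\theta$-admissible} if $\sup_\nu2^{\nu\theta}\omega_\nu(c)<\infty$. We write $c\in H^{1/c}_{\rm ul}$ if $\omega_0(c)<\infty$.
\end{definition}

With a constant $s$ in place of the exponent $1/c(x)$, the last condition describes the usual uniformly local space $H^s_{\rm ul}$.

\begin{teor}\label{t1}
Let $0<\theta<2$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $C,T>0$ such that every solution satisfies $E'(t)\le Ct^{\theta-1}E(t)$ on $(0,T]$.
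\item[(ii)] There are $C,T>0$ such that every solution satisfies $|E'(t)|\le Ct^{\theta-1}E(t)$ on $(0,T]$.
\item[(iii)] $c$ is $\theta$-admissible.
\end{enumerate}
\end{teor}

\begin{corol}\label{cor}
Inequality \eqref{acf} holds for all solutions, for some $C,T>0$, if and only if $c$ is $1$-admissible. In particular:
\begin{enumerate}
\item[(a)] If $c_->1$, it holds if and only if $c$ is in the Zygmund class $C^1_*$.
\item[(b)] If $c_+\le2/3$, it holds if and only if $c\in H^{1/c}_{\rm ul}$.
\item[(c)] For any $c_\pm$, it holds if $c\in H^s_{\rm ul}$ with $s=\max\{3/2,1/c_-\}$. It also holds if $c\in C^s_*$ with $s\ge1$ and $s>1/c_-$.
\end{enumerate}
\end{corol}

The next result identifies the loss of regularity exactly, and for all times. Let $H^{-1/c}$ be the space of tempered distributions with $\sum_{j\ge0}\|2^{-j/c(\cdot)}\Delta_jf\|_{L^2}^2<\infty$.

\begin{teor}\label{t2}
Let $c$ be $\theta$-admissible for some $\theta\in(0,2)$. For each $f_0\in L^2$ there is a unique $f\in C([0,\infty);H^{-1/c})\cap C^1((0,\infty);H^{-1/c})$ satisfying \eqref{eq} and $f(0)=f_0$. For every $t>0$ the map $f_0\mapsto f(t)$ is an isomorphism of $L^2$ onto $H^{-1/c}$. Moreover, $E(t)=(1+O(t^\theta))\|f_0\|_{L^2}^2$ as $t\to0$, uniformly in $f_0$.
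\end{teor}

In the range $c_+<2$, which is the one used for mixing solutions, we can also characterize the integrated form of \eqref{acf}.

\begin{teor}\label{t3}
Let $c_+<2$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $C,T>0$ such that every solution satisfies $E(t)\le CE(s)$ for $0<s\le t\le T$.
\item[(ii)] $c\in H^{1/c}_{\rm ul}$.
\item[(iii)] $c$ is $\theta$-admissible for some $\theta\in(0,2)$.
\end{enumerate}
\end{teor}

\begin{remark}
Like the theorems of \cite{ACF}, these results concern the model \eqref{eq}. We make no claim about the nonlinear equation of \cite{CCF}, or about speeds with $c_-=0$.
\end{remark}

The energy $E$ and the identity \eqref{ident} below come from \cite{ACF}. There the resulting commutator is estimated in a Sobolev space of fixed order, which forces the bound on the oscillation of $1/c$. We work instead in spaces of variable order, for which see \cite{Leo,DHR}; related norms of Morrey type appear in \cite{YZY}. Our product and composition lemmas adapt the methods of Bony \cite{Bony} and Meyer \cite{Mey}, and condition (ii) of Theorem \ref{t3} is the analogue of Strichartz's description \cite{Str} of the multipliers of $H^s$, $s>1/2$. We reach $\theta\ge1$ because the leading part of the commutator is skew-adjoint with respect to the energy. Necessity is proved by testing the energy inequality on suitable functions.

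Section 2 introduces the symbols and spaces. Section 3 contains the commutator estimates, and Section 4 their semiclassical form together with the first two steps towards necessity. The theorems are proved in Section 5.

\section{Admissible speeds and symbols}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of complex $L^2(\R)$. The operators $d(x,tD)$ and $q(x,tD)$ preserve real functions, so it is immaterial whether solutions are real or complex. Put $J=[c_-,c_+]$, $m=1/c$ and $m_\pm=1/c_\mp$. Let $S_j=\sum_{i\le j}\Delta_i$ and $\tilde\varphi_j=\sum_{|i-j|\le1}\varphi_i$. Fix an integer $N\ge2m_++4$ and set
\[
\Lambda_j(z)=2^j(1+2^j|z|)^{-2},\qquad \rho_j(z)=2^j(1+2^j|z|)^{-N}.
\]

\subsection{Symbols with a measurable speed}\label{s:meas}
A \emph{symbol} is a continuous function $b(\kappa,\xi)$ on $J\times\R$ which is smooth on $J\times[0,\infty)$ and on $J\times(-\infty,0]$. We denote by $\Op(b)$ the quantization of $b(c(x),\xi)$. Its kernel is $\check b(c(x),x-y)$, where $\check b$ is the inverse Fourier transform in $\xi$. We regard $d,p,q$ as symbols by writing $\kappa$ for $c(x)$, and we put
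\[
r=\frac1\kappa-d=\frac1{\kappa(1+\kappa|\xi|)},\qquad Q=\Op(q),\qquad \Cm=Q\Op(d)-\Op(qd).
\]
Replacing $\xi$ by $t\xi$ gives operators $Q_t$ and $\Cm_t$.

The formula $\Op(b)f=b(c_-,D)f+\int_J\mathbf 1_{\{c>\kappa\}}\partial_\kappa b(\kappa,D)f\,d\kappa$ shows that
\[
\|\Op(b)f\|\lesssim\sup_\kappa\big(\|b(\kappa,D)f\|+\|\partial_\kappa b(\kappa,D)f\|\big).
\]
Hence $d(x,tD)$, $Q_t$ and $\Cm_t$ are uniformly bounded on $L^2$ and are $C^1$ in $t>0$ in operator norm, and
\begin{equation}\label{Qid}
\|Q_tf-f\|\lesssim t\|Df\|.
\end{equation}
So \eqref{eq} has an invertible propagator $U(t,s)$ on $L^2$ for $s,t>0$. Since $\xi\partial_\xi q=-qd$, every solution satisfies
\begin{equation}\label{ident}
t\,\partial_t(Q_tf)=\Cm_tf,\qquad tE'(t)=2\re\langle\Cm_tf,Q_tf\rangle .
\end{equation}

Summing a geometric series, we find
\[
d(\kappa,\xi)=\sum_{n\ge0}F_n(\kappa)h_n(\xi),\qquad F_n(\kappa)=\frac1{c_+}\Big(1-\frac\kappa{c_+}\Big)^n,\qquad h_n(\xi)=\Big(\frac{c_+|\xi|}{1+c_+|\xi|}\Big)^{n+1}.
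\]
After multiplying the $F_n$ by a fixed cutoff equal to $1$ on $J$ and supported close to $J$, we have $\|F_n\|_{C^{N+1}}\lesssim\beta^n$ for some $\beta<1$. Put $u_n=F_n(c)$. Then $u_0$ is constant, $\sum_nu_n=m$, and
\begin{equation}\label{series}
\Cm=\sum_{n\ge1}[Q,u_n]h_n(D),\qquad \Op(r)=\sum_{n\ge0}u_n\big(1-h_n(D)\big).
\end{equation}

\smallskip
\noindent\emph{Convention.} The lemmas of Sections 2 and 3 remain true, with the same proofs, if $\xi$ is replaced by $\tau\xi$ in $d,p,q,r,h_n$ (but not in $\varphi_j$). The constants are uniform for $\tau$ in compact subsets of $(0,\infty)$. We do not display $\tau$.
\smallskip

A \emph{$j$-block} is a symbol supported in $J\times\supp\tilde\varphi_j$ with $|\partial_\xi^ib|\lesssim2^{-ij}$ for $\xi\ne0$ and $i\le N$, the constants being independent of $j$. Integration by parts gives
\begin{equation}\label{block}
|\check b(\kappa,z)|\lesssim\Lambda_j(z),\qquad\text{and}\qquad|\check b(\kappa,z)|\lesssim\rho_j(z)\quad\text{if $b$ vanishes near $\xi=0$.}
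\end{equation}
The second case includes all $j\ge2$. For $j\le1$ one uses that $\partial_\xi^2b$ is a finite measure. Both $2^{j/\kappa}q\tilde\varphi_j$ and $(1+j)^{-1}2^{j/\kappa}(\partial_\kappa q)\tilde\varphi_j$ are $j$-blocks.

\begin{lemma}\label{l:meas}
Let $0<\sigma<\min\{m_-,1\}$ and $b\in\{q,qd,r\}$. Then $\Op(b)^*$ is bounded from $L^2$ to $H^\sigma$ and from $L^\infty$ to $C^\sigma$. Moreover $\check q>0$, and $\check q$ has a positive lower bound on each bounded subset of $J\times\R$.
\end{lemma}

\begin{proof}
By \eqref{block}, $\Op(b\varphi_j)^*$ has norm $\lesssim2^{-j\min\{m_-,1\}}$ on $L^2$ and on $L^\infty$. The functions in its range have spectrum in $\supp\varphi_j$, so we may sum in $j$. For the last assertion, the identity
\[
q(\kappa,\xi)=\frac1{\Gamma(1/\kappa)}\int_0^\infty s^{1/\kappa-1}e^{-s}e^{-s\kappa|\xi|}\,ds
\]
exhibits $\check q$ as an average of Poisson kernels.
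\end{proof}

\subsection{Spaces of variable order}
In this subsection and in Section 3 we assume that, for some $0<\alpha<1$,
\begin{equation}\label{H}
[c]_\alpha:=\sup_{x\neq y}\frac{|c(x)-c(y)|}{|x-y|^\alpha}\le\eps .
\end{equation}
Constants may depend on $J$, $\alpha$ and an upper bound for $\eps$. Distinguishing whether or not $|x-y|\le2^{-j/2}$, we get the standard inequality (compare \cite{DHR})
\begin{equation}\label{temp}
2^{j|m(x)-m(y)|}\lesssim\min\big\{2^{jm_+},(1+2^j|x-y|)^{2m_+}\big\}.
\end{equation}

The proofs of necessity require truncated weights. Fix $0<a\le m_-$. For $K\in\{0,1,\dots,\infty\}$ put
\[
w_j(x)=2^{\min\{j,K\}m(x)+a(j-K)_+},
\]
and define
\begin{gather*}
\|f\|_{X^K}^2=\sum_{j\ge0}\|w_j^{-1}\Delta_jf\|^2,\qquad\|g\|_{Y^K}^2=\sum_{j\ge0}\|w_j\Delta_jg\|^2,\\
\omega^K_\nu(u)^2=\sup_{|I|=2^{-\nu}}\frac1{|I|}\int_I\sum_{j>\nu}\frac{w_j^2}{w_\nu^2}|\Delta_ju|^2 .
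\end{gather*}
Implicit constants may depend on $a$, but \emph{never on $K$}. We omit $K$ when $K=\infty$. Thus $X=H^{-1/c}$, and $\|f\|_X\le\|f\|_{X^K}$, $\|g\|_{Y^K}\le\|g\|_Y$. We have $2^a\le w_{j+1}/w_j\le2^{m_+}$. By \eqref{block} and \eqref{temp}, every $j$-block satisfies
\begin{equation}\label{key}
w_j^{\pm1}|\Op(b)g|\lesssim\Lambda_j*(w_j^{\pm1}|g|).
\end{equation}

\begin{lemma}\label{l:dual}
The $L^2$ functions with compact spectrum are dense in $X^K$ and $Y^K$, and each of the two norms is equivalent to the dual norm of the other. The operator $h_n(D)$ has norm $\lesssim(1+n)^N$ on both spaces, and for every $k\ge0$
\begin{equation}\label{gain}
\|(1-h_n(D))g\|_{Y^K}\lesssim(1+n)^N\big(2^{-k}\|g\|_{Y^K}+2^{km_+}\|g\|\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, $S_M\to I$ strongly on both spaces. From $\langle f,g\rangle=\sum_{|i-j|\le1}\langle\Delta_if,\Delta_jg\rangle$ we get $|\langle f,g\rangle|\lesssim\|f\|_{X^K}\|g\|_{Y^K}$. Given $g$, the function $f=\sum_{j\le M}\Delta_j(w_j^2\Delta_jg)$ satisfies $\|f\|_{X^K}^2\lesssim\sum_{j\le M}\|w_j\Delta_jg\|^2=\langle f,g\rangle$, again by \eqref{key}. The same argument works with $w_j^{-1}$, and this proves the duality. Finally, $(1+n)^{-N}2^j(1-h_n)\tilde\varphi_j$ is a $j$-block, so
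\[
\|w_j^{\pm1}\Delta_j(1-h_n(D))g\|\lesssim(1+n)^N2^{-j}\|w_j^{\pm1}\Delta_jg\|.
\]
This gives the bound for $h_n(D)$. Splitting the sum at $j=k$ gives \eqref{gain}.
\end{proof}

\subsection{Comments on admissibility}
For any measurable $c$ and bounded $u$,
\begin{equation}\label{elem}
\|\Delta_{\nu+1}u\|_\infty\lesssim\omega_\nu^K(u)\le2^{-\nu(a-1/2)}\omega_0^K(u).
\end{equation}
The first inequality follows from $\Delta_{\nu+1}u=\tilde\varphi_{\nu+1}(D)\Delta_{\nu+1}u$ and Cauchy--Schwarz on intervals of length $2^{-\nu}$. The second follows from $w_\nu\ge2^{\nu a}$. For $K=\infty$ we may take $a=m_-$. In particular a $\theta$-admissible speed belongs to $C^\theta_*$.

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{t1}]
If $c\in C^s_*$ with $s>m_+$, then $\omega_\nu(c)\lesssim2^{-\nu s}$. If $c\in H^s_{\rm ul}$ with $s\ge m_+$, then $\omega_\nu(c)\lesssim2^{-\nu(s-1/2)}$. This gives (c) and the sufficiency in (a). The remaining claims follow from \eqref{elem}.
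\end{proof}

\section{Commutator estimates}

\subsection{Preliminary lemmas}

\begin{lemma}\label{l:mult}
Multiplication by $u$ has norm $\lesssim\|u\|_\infty+\sum_{k\ge0}\omega_k^K(u)$ on $X^K$ and on $Y^K$. Conversely, if $\zeta\in C_c^\infty((-2,2))$ equals $1$ near $[0,1]$, then
\begin{equation}\label{loc}
\int_0^1\sum_{j\ge1}w_j^2|\Delta_ju|^2\lesssim_\zeta\|\zeta u\|_{Y^K}^2+\|u\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
By duality it suffices to treat $Y^K$. Write $g=\sum g_k$ with $g_k=\Delta_kg$. If $k\ge j-2$, then \eqref{key} gives
\[
\|w_j\Delta_j(ug_k)\|\lesssim\|u\|_\infty2^{-a(k-j)}\|w_kg_k\|,
\]
and these terms are summed by Young's inequality. If $k\le j-3$, we may replace $u$ in $\Delta_j(ug_k)$ by $\sum_{|i-j|\le2}\Delta_iu$. Therefore, with $I$ running over the dyadic intervals of length $2^{-k}$,
\[
\sum_{j\ge k+3}\|w_j\Delta_j(ug_k)\|^2\lesssim\int\sum_{i>k}\frac{w_i^2}{w_k^2}|\Delta_iu|^2\,|w_kg_k|^2\le\omega_k^K(u)^2\sum_I|I|\sup_I|w_kg_k|^2 .
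\]
By \eqref{key}, $\sup_I|w_kg_k|\lesssim\inf_I\Lambda_k*|w_kg_k|$, so the last sum is $\lesssim\|g\|_{Y^K}^2$. Now take square roots and sum in $k$.

Inequality \eqref{loc} holds because $|\Delta_j((1-\zeta)u)|\lesssim2^{-jN}\|u\|_\infty$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $0<\theta<2$, let $u\in C^\theta_*$ be real, and let $F\in C_c^\infty(\R)$. Then, with constants depending on $\|u\|_{C^\theta_*}$,
\[
\omega_\nu^K(F(u))\lesssim\|F\|_{C^{N+1}}\big(\omega_\nu^K(u)+2^{-\nu\theta}\big),\qquad\|F(u)\|_{C^\theta_*}\lesssim\|F\|_{C^{N+1}} .
\]
\end{lemma}

\begin{proof}
Let $\|F\|_{C^{N+1}}=1$. Following \cite{Mey}, write $F(u)=\sum_{l\ge0}G_l$, where $G_0=F(S_0u)$ and
\[
G_l=\Delta_lu\int_0^1F'(S_{l-1}u+s\Delta_lu)\,ds,\qquad l\ge1 .
\]
By Bernstein's inequality the $i$-th derivative of the integral is $O(2^{il})$ for $i\le N$. So $|G_l|\le|\Delta_lu|$ and $|\partial^NG_l|\lesssim2^{lN}\rho_l*|\Delta_lu|$ for $l\ge1$, while $|\partial^NG_0|\lesssim1$. For $j\geq 1$ we also have $|\Delta_jG_l|\lesssim2^{-jN}\rho_j*|\partial^NG_l|$.

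Put $v_j=w_j/w_\nu$ for $j>\nu$. The terms with $l\le\nu$ satisfy
\[
v_j\sum_{l\le\nu}|\Delta_jG_l|\lesssim2^{(j-\nu)m_+}\sum_{l\le\nu}2^{(l-j)N}2^{-l\theta}\lesssim2^{-(j-\nu)}2^{-\nu\theta},
\]
so they contribute $O(2^{-\nu\theta})$. For the other terms we use $v_l(x)\le2^{l|m(x)-m(y)|}v_l(y)$, inequality \eqref{temp}, and $\rho_j*\rho_l\lesssim\rho_l$ for $l\le j$. These give
\[
v_j|\Delta_jG_l|\lesssim
\begin{cases}
2^{-(j-l)(N-m_+)}\,\Lambda_l*(v_l|\Delta_lu|),&\nu<l\le j,\\
2^{-(l-j)a}\,\Lambda_j*(v_l|\Delta_lu|),&l>j.
\end{cases}
\]
Let $d\mu=\Lambda_\nu(x-x_0)\,dx$. For $i\ge\nu$ we have $\Lambda_i*\Lambda_\nu\lesssim\Lambda_\nu$, so convolution with $\Lambda_i$ is uniformly bounded on $L^2(\mu)$. Young's inequality in the indices yields
\[
\sum_{j>\nu}\Big\|v_j\sum_{l>\nu}\Delta_jG_l\Big\|_{L^2(\mu)}^2\lesssim\sum_{l>\nu}\|v_l\Delta_lu\|_{L^2(\mu)}^2\lesssim\omega_\nu^K(u)^2 .
\]
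As $x_0$ is arbitrary, the first estimate follows. For the second, take $K=0$ and $a<\theta$ in the first, and use \eqref{elem}.
\end{proof}

\subsection{Compositions and commutators with $Q$}

\begin{lemma}\label{l:Q}
We have $\|Qf\|\lesssim\|f\|_X$. If $b_j$ are $j$-blocks supported in $J\times\supp\varphi_j$, then
\begin{equation}\label{compQ}
\sum_j\|\Op(b_j)Qf-\Op(b_jq)f\|^2\lesssim\eps^2\|f\|_X^2 .
\end{equation}
If $\eps$ is small enough in terms of $J$ and $\alpha$, then also $\|f\|_X\lesssim\|Qf\|$.
\end{lemma}

\begin{proof}
By density we may assume that $f\in L^2$ has compact spectrum. Let $k_l=(q\tilde\varphi_l)^\vee$ and $g_l=2^{-lm}|\Delta_lf|$. Write $Q\Delta_lf=P_l+R_l$, where
\[
P_l(y)=\int k_l(c(z),y-z)\Delta_lf(z)\,dz .
\]
The function $P_l$ has spectrum in $\supp\tilde\varphi_l$, and $|P_l|\lesssim\Lambda_l*g_l$. Hence $\|\sum_lP_l\|\lesssim\|f\|_X$. By the mean value theorem in $\kappa$, for all $x,y,z$,
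\begin{multline}\label{mv}
|k_l(c(x),y-z)-k_l(c(z),y-z)|\,|\Delta_lf(z)|\\
\lesssim\eps(1+l)|x-z|^\alpha\,2^{l|m(x)-m(z)|}\Lambda_l(y-z)g_l(z),
\end{multline}
and $\Lambda_l$ may be replaced by $\rho_l$ if $l\ge2$. Take $x=y$ and use \eqref{temp}; for $l\le1$ use also that $|z|^\alpha\Lambda_l(z)$ is integrable. We obtain
\[
\|R_l\|\lesssim e_l:=\eps(1+l)2^{-l\alpha}\|g_l\|,\qquad\sum_le_l\lesssim\eps\|f\|_X .
\]
This proves the upper bound.

Next, $\Op(b_j)Q\Delta_lf-\Op(b_jq)\Delta_lf=\Op(b_j)R_l+R_{jl}$, with
\[
R_{jl}(x)=\iint\check b_j(c(x),x-y)\big(k_l(c(z),y-z)-k_l(c(x),y-z)\big)\Delta_lf(z)\,dy\,dz .
\]
If $|j-l|\ge3$ the integral in $y$ vanishes. If $|j-l|\le2$, then $\|R_{jl}\|\lesssim e_l$ by \eqref{mv} and $|x-z|\le|x-y|+|y-z|$. Indeed, either $j,l\ge2$ and the kernels $\rho_j,\rho_l$ absorb the factor \eqref{temp}, or $j,l\le3$ and that factor is bounded. Since $\Op(b_j)=\Op(b_j)\tilde\varphi_j(D)$, we have $\sum_j\|\Op(b_j)g\|^2\lesssim\|g\|^2$ for all $g$. Minkowski's inequality in $l$ now gives \eqref{compQ}.

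Finally, for $b_j=2^{-j/\kappa}p\varphi_j$ we have $\Op(b_jq)f=2^{-jm}\Delta_jf$. So \eqref{compQ} gives $\|f\|_X\lesssim\|Qf\|+\eps\|f\|_X$.
\end{proof}

The next lemma contains the cancellation mentioned in the introduction.

\begin{lemma}\label{l:comm}
Let $v$ be real and bounded, with spectrum in $[-2,2]$, $[v]_\alpha\le\eps$ and $[v']_\alpha\le\eps^2$. Then, for $f\in L^2$ and $n\ge1$,
\[
\|[Q,v]h_n(D)f\|\lesssim n^N\eps\|f\|_X,\qquad|\re\langle[Q,v]h_n(D)f,Qf\rangle|\lesssim n^N\eps^2\|f\|_X^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ has compact spectrum. Let $g=h_n(D)f$, and now let $k_j=(q\varphi_j)^\vee$. Then
\begin{equation}\label{commk}
[Q,v]g(x)=\sum_j\int k_j(c(x),x-y)\big(v(y)-v(x)\big)g_j(y)\,dy,\qquad g_j=\sum_{|i-j|\le2}\Delta_ig .
\end{equation}
We could replace $g$ by $g_j$ because the kernel, as a function of $y$, has spectrum in $\supp\varphi_j+[-2,2]$. By Lemma \ref{l:dual}, $\|2^{-jm}g_j\|\lesssim n^N\|f\|_X$. By \eqref{block} and \eqref{temp}, the $j$-th term has norm $\lesssim n^N\eps2^{-j\alpha}\|f\|_X$. This proves the first estimate.

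For the second, write $v(y)-v(x)=v'(x)(y-x)+R(x,y)$, where
\[
|v'|\lesssim\eps,\qquad|R|\le\eps^2|x-y|^{1+\alpha},\qquad|\partial_yR|\le\eps^2|x-y|^\alpha .
\]
For $j\ge1$ the contribution of $R$ to \eqref{commk} has norm $\lesssim n^N\eps^22^{-j}\|f\|_X$, as above. For $j=0$ we integrate by parts. Since $|h_n(\xi)|\lesssim|\xi|$, we have $g_0=G'$ with $\|G\|\lesssim\|f\|_X$. Since $\partial_\xi^3(\xi q\varphi_0)$ is a finite measure, $|\partial_zk_0(\kappa,z)|\lesssim(1+|z|)^{-3}$. Thus
\[
\big|\partial_y\big(k_0(c(x),x-y)R(x,y)\big)\big|\lesssim\eps^2(1+|x-y|)^{\alpha-2},
\]
which is integrable. So this contribution has norm $\lesssim\eps^2\|f\|_X$.

The terms containing $v'(x)(y-x)$ add up to
\[
\frac{v'}{2\pi i}\Op(h_n\partial_\xi q)f=iv'\Op(\ell q)f,\qquad\ell=-\frac{h_n\partial_\xi q}{2\pi q}=\frac{h_n(\xi)\operatorname{sgn}\xi}{2\pi(1+\kappa|\xi|)} .
\]
The symbol $\ell$ is real, and $n^{-N}2^j\ell\varphi_j$ and $n^{-N}2^j(\partial_\kappa\ell)\varphi_j$ are $j$-blocks. By \eqref{compQ}, $\|\Op(\ell q)f-\Op(\ell)Qf\|\lesssim n^N\eps\|f\|_X$. With $B=v'\Op(\ell)$, we have shown that
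\[
\|[Q,v]h_n(D)f-iBQf\|\lesssim n^N\eps^2\|f\|_X .
\]
As $v$ and $\ell$ are real, the kernel of $B-B^*$ is $v'(x)\check\ell(c(x),x-y)-v'(y)\check\ell(c(y),x-y)$. Its modulus is $\lesssim n^N\eps^2|x-y|^\alpha\sum_j2^{-j}\Lambda_j(x-y)$, so $\|B-B^*\|_{\mathcal L(L^2)}\lesssim n^N\eps^2$. It remains to note that $2\re\langle iBQf,Qf\rangle=\langle i(B-B^*)Qf,Qf\rangle$.
\end{proof}

\section{Semiclassical estimates on Sobolev spaces of variable order}

Write $t\in(0,1]$ as $t=\tau2^{-\nu}$ with $1/2<\tau\le1$, and let $x_0\in\R$. The unitary map $f\mapsto2^{-\nu/2}f(x_0+2^{-\nu}\cdot)$ turns $Q_t$ and $\Cm_t$ into the operators $Q$ and $\Cm$ (with parameter $\tau$) of the speed $c(x_0+2^{-\nu}\cdot)$. We then say that we work \emph{at scale $\nu$}.

At scale $\nu$, the spaces $X^K,Y^K$ and the quantities $\omega_k^K$ are understood to be built from the rescaled speed, with $(K-\nu)_+$ in place of $K$. The weights are then $(w_{j+\nu}/w_\nu)(x_0+2^{-\nu}\cdot)$. Consequently, $\omega^K_k$ of a rescaled function equals $\omega^K_{k+\nu}$ of the original one. In the original variables, the norm of $X$ at scale $\nu$ is
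\begin{equation}\label{Xnu}
\Big(\|S_\nu f\|^2+\sum_{j>\nu}\|2^{-(j-\nu)m}\Delta_jf\|^2\Big)^{1/2}.
\end{equation}
For each $\nu$ this is equivalent to the norm of $H^{-1/c}$, and it dominates that norm uniformly in $\nu$. All constants below are independent of $\nu$ and $x_0$.

At scale $\nu$ we put $u^\flat=S_0u$, $u^\sharp=u-u^\flat$, and
\[
d^\sharp=\sum_{n\ge1}u_n^\sharp\,h_n(D).
\]

\begin{prop}\label{p:red}
Let $c\in C^\theta_*$ with $0<\theta<2$, and let $A_\nu^K=1+\sup_{k\ge\nu}2^{k\theta}\omega_k^K(c)$, computed in the original variables. At scale $\nu$ the following hold for $f\in L^2$.
\begin{enumerate}
\item[(a)] $\|Qf\|\lesssim\|f\|_X$, and $\|f\|_X\lesssim\|Qf\|$ if $t$ is small.
\item[(b)] $\|\Cm f-Qd^\sharp f\|\lesssim t^{\theta/2}\|f\|_X$ and $|\re\langle\Cm f-Qd^\sharp f,Qf\rangle|\lesssim t^\theta\|f\|_X^2$.
\item[(c)] $\|u_n^\sharp\|_\infty\lesssim\beta^nt^\theta$, and multiplication by $u_n^\sharp$ has norm $\lesssim\beta^nt^\theta A_\nu^K$ on $X^K$ and $Y^K$. Hence $\|d^\sharp\|_{\mathcal L(L^2)}\lesssim t^\theta$ and $\|d^\sharp\|_{\mathcal L(X^K)}\lesssim t^\theta A_\nu^K$.
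\end{enumerate}
\end{prop}

\begin{proof}
Take $\alpha=\theta/2$. The rescaled speed satisfies \eqref{H} with $\eps=Ct^{\alpha}$, so (a) is Lemma \ref{l:Q}.

In the original variables, Lemma \ref{l:comp} gives $\|\Delta_lu_n\|_\infty\lesssim\beta^n2^{-l\theta}$ for all $l$, and $\omega_k^K(u_n)\lesssim\beta^n2^{-k\theta}A_\nu^K$ for $k\ge\nu$. Since $\alpha<\theta<1+\alpha$, at scale $\nu$ we obtain
\[
\|u_n^\sharp\|_\infty\lesssim\beta^nt^\theta,\qquad[u_n^\flat]_\alpha\lesssim\beta^nt^\alpha,\qquad[(u_n^\flat)']_\alpha\lesssim\beta^n\sum_{l\le\nu}2^{(l-\nu)(1+\alpha)}2^{-l\theta}\lesssim\beta^nt^\theta .
\]
As $\Delta_ju_n^\sharp=\Delta_ju_n$ for $j\ge2$, we also obtain $\omega_k^K(u_n^\sharp)\lesssim\beta^nt^\theta2^{-k\theta}A_\nu^K$ for $k\ge0$. Lemmas \ref{l:mult} and \ref{l:dual} now give (c).

By \eqref{series},
\[
\Cm-Qd^\sharp=\sum_{n\ge1}[Q,u_n^\flat]h_n(D)-\sum_{n\ge1}u_n^\sharp\,Q\,h_n(D).
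\]
The second sum has norm $\lesssim t^\theta$ from $X$ to $L^2$. In the first we apply Lemma \ref{l:comm} to $v=u_n^\flat/(C\beta^n)$. Since $\sum n^N\beta^n<\infty$, (b) follows.
\end{proof}

To use Proposition \ref{p:red} in the converse direction, we must first show that the energy inequality forces $c\in C^\theta_*$. By \eqref{ident}, statement (i) of Theorem \ref{t1} implies that, at scale $\nu$ and for $t=2^{-\nu}$ small,
\begin{equation}\label{form}
\re\langle\Cm f,Qf\rangle\le Ct^\theta\|Qf\|^2\qquad\text{for all }f\in L^2 .
\end{equation}

\begin{prop}\label{p:hol}
If \eqref{form} holds, then $c$ agrees almost everywhere with a function in $C^\alpha$, for some $\alpha\in(0,1)$.
\end{prop}

\begin{proof}
We work at scale $\nu$, with $t$ so small that $L:=(Ct^\theta)^{-1/2}\ge1$. By \eqref{form} the Hermitian form
\[
H(f,g)=L^{-2}\langle Qf,Qg\rangle-\tfrac12\langle\Cm f,Qg\rangle-\tfrac12\langle Qf,\Cm g\rangle
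\]
is nonnegative. It is also uniformly bounded on $L^2$. Let $g(x)=e^{-x^2/L^2}$. By \eqref{Qid}, \eqref{series} and the bound $|h_n(\xi)|\lesssim\xi^2$ for $n\ge1$,
\[
\|g\|\lesssim L^{1/2},\qquad\|Qg-g\|\lesssim L^{-1/2},\qquad\|\Cm g\|\lesssim L^{-3/2}.
\]
Thus $H(g,g)\lesssim L^{-1}$, and Cauchy--Schwarz for $H$ gives $|H(f,g)|\lesssim L^{-1/2}\|f\|$. It follows that $|\langle\Cm f,g\rangle|\lesssim L^{-1/2}\|f\|$ for all $f$. With $v=Q^*g$, this reads
\[
\|\Cm^*g\|=\|mv-\Op(r)^*v-\Op(qd)^*g\|\lesssim L^{-1/2}.
\]
By Lemma \ref{l:meas}, the functions $v$, $\Op(r)^*v$ and $\Op(qd)^*g$ are bounded in $C^\sigma$ for some $\sigma>0$, and $v\gtrsim1$ on $[-1,1]$. So on $[-1,1]$ the function $m$ is the sum of a function bounded in $C^\sigma$ and a function of $L^2$ norm $\lesssim L^{-1/2}$. Its mean $L^2$ oscillation on $[-L^{-1/2},L^{-1/2}]$ is therefore $\lesssim L^{-\sigma/2}+L^{-1/4}$.

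In the original variables this interval has an arbitrary centre $x_0$ and radius $\approx2^{-\nu(1+\theta/4)}$. Hence, for some $\alpha\in(0,1)$, the mean $L^2$ oscillation of $m$ on every interval $I$ is $\lesssim|I|^\alpha$. By Campanato's theorem \cite{Cam}, a bounded function with this property agrees almost everywhere with a $C^\alpha$ function. The same is then true of $c=1/m$.
\end{proof}

\begin{prop}\label{p:zyg}
If \eqref{form} holds with $0<\theta<2$, then $c\in C^\theta_*$.
\end{prop}

\begin{proof}
We show that $c\in C^\alpha$, $0<\alpha<1$, implies $c\in C_*^\gamma$ with $\gamma=\min\{\theta,2\alpha\}$. Starting from Proposition \ref{p:hol}, finitely many iterations then give the result.

\emph{Linearization.} We work at scale $\nu$. Let $\kappa$ be the value of the rescaled speed at $0$, so that $|c(x)-\kappa|\lesssim t^\alpha|x|^\alpha$. Symbols written with one argument are frozen at $\kappa$. Let $\widehat g\in C_c^\infty((0,\infty))$ and $f=p(D)g$. We have
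\[
\langle\Cm f,Qf\rangle=\iint\check q(c(x),x-y)\,\big[\big(d(c(y),D)-d(c(x),D)\big)f\big](y)\,\overline{Qf(x)}\,dy\,dx .
\]
By \eqref{block}, $\check q$ and $\partial_\kappa\check q$ have an integrable majorant, uniformly on $J$. The functions $d(\kappa',D)f$ and $q(\kappa',D)f$ are Schwartz, and depend smoothly on $\kappa'\in J$. We expand in $c(x)-\kappa$ and $c(y)-\kappa$, using $\partial_\kappa d=-d^2$. With $e=d^2p$ this gives
\[
\langle\Cm f,Qf\rangle=-\big\langle[q(D),c]\,e(D)g,g\big\rangle+O_g(t^{2\alpha}).
\]
The real part of the main term is $\int c\,W[g,g]\,dx$, where
\begin{gather*}
W[g,\tilde g](x)=\iint\Sigma(\xi,\eta)e^{2\pi ix(\xi-\eta)}\widehat g(\xi)\overline{\widehat{\tilde g}(\eta)}\,d\xi\,d\eta,\\
\Sigma(\xi,\eta)=\tfrac12\big(q(\xi)-q(\eta)\big)\big(e(\xi)-e(\eta)\big).
\end{gather*}
So \eqref{form} implies
\begin{equation}\label{oneside}
\int c\,W[g,g]\,dx\le C_g\,t^\gamma ,
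\end{equation}
with $C_g$ uniform for $\widehat g$ in bounded subsets of $C_c^\infty((0,\infty))$.

On $[0,\infty)^2$ we have $\Sigma=(\xi-\eta)^2\tilde\Sigma$ with $\tilde\Sigma$ smooth, and $\tilde\Sigma(0,0)=0$ because $e'(0)=0$. In particular each $W[g,\tilde g]$ lies in the space $\mathcal S_2$ of Schwartz functions $V$ with $\int V=\int xV=0$. Also $\Sigma(\xi,0)\ne0$ for $\xi>0$.

\emph{Test functions.} Fix $\phi$ with $\widehat\phi\in C_c^\infty((1,2))$ and $\phi(0)=1$. For $L\ge1$ let
\[
g_1(x)=\phi(x/L),\qquad\widehat g_2(\xi)=\mathbf 1_{\{\xi>0\}}\,\varphi_1(\xi)/\Sigma(\xi,0).
\]
The following facts hold uniformly in $\kappa\in J$, as one sees by rescaling the frequency of $g_1$.
\begin{itemize}
\item $W[g_1,g_1](x)=L^{-3}V_L(x/L)$ with $V_L$ bounded in $\mathcal S_2$. This uses $\tilde\Sigma(0,0)=0$.
\item $2\re W[g_2,g_1]\to\check\varphi_1$ in $\mathcal S_2$ as $L\to\infty$.
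\item $W[g_2,g_2]$ is bounded in $\mathcal S_2$.
\end{itemize}

\emph{Absorption.} Return to the original variables. For $\delta>0$ let
\[
B_\delta=\sup_{k\ge0}\frac{\|\Delta_kc\|_\infty}{2^{-k\gamma}+\delta}<\infty .
\]
For $V\in\mathcal S_2$ and $0<s\le1$, since $0<\gamma<2$,
\[
\Big|\int c(x_0+sx)V(x)\,dx\Big|\lesssim\sum_k\|\Delta_kc\|_\infty\min\{(2^ks)^2,(2^ks)^{-1}\}\lesssim B_\delta(s^\gamma+\delta),
\]
with a constant bounded by a Schwartz seminorm of $V$. Apply \eqref{oneside} to $g=\lambda g_1\pm\lambda^{-1}g_2$, with both signs, and use the last bound with $s=t$ and $s=Lt$. For $t=2^{-\nu}$ small in terms of $L$ we get
\[
|\Delta_{\nu+1}c(x_0)|\le C_{L,\lambda}\,t^\gamma+C\big(\lambda^2L^{\gamma-2}+\lambda^{-2}+o(1)\big)B_\delta\,(t^\gamma+\delta),
\]
where $o(1)\to0$ as $L\to\infty$. Choose first $\lambda$ and then $L$ large. The finitely many remaining values of $\nu$ are covered by $\|\Delta_kc\|_\infty\lesssim1$. We obtain $B_\delta\le C'+B_\delta/2$ with $C'$ independent of $\delta$, and we let $\delta\to0$.
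\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (iii). Then $c\in C^\theta_*$ by \eqref{elem}, and $A_\nu^\infty\lesssim1$. Proposition \ref{p:red} gives, for some $T>0$ and all $0<t\le T$,
\begin{equation}\label{suff}
|\re\langle\Cm_tf,Q_tf\rangle|\lesssim t^\theta\|Q_tf\|^2,\qquad\|\Cm_tf\|\lesssim t^{\theta/2}\|Q_tf\|.
\end{equation}
By \eqref{ident} this proves (ii). Clearly (ii) implies (i).

Assume (i). By Proposition \ref{p:zyg}, $c\in C^\theta_*$. Fix $0<a<\min\{\theta,m_-\}$ and let $K<\infty$. Since $w_j/w_\nu\le2^{Km_+}2^{a(j-\nu)}$, the number $A=A_{\nu_0}^K$ is finite. We shall bound it independently of $K$, for a suitable large $\nu_0$. We work at a scale $\nu\ge\nu_0$, with $t=2^{-\nu}$ and $\alpha=\theta/2$. Constants do not depend on $\nu_0$.

Fix $\psi$ with $\widehat\psi\in C_c^\infty((0,1))$ and no zeros in $[-2,2]$. Let $\kappa$ be the value of the rescaled speed at $0$, and put $g_1=p(\kappa,D)\psi$ and $f_1=p(\kappa,D)g_1$. We claim that
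\begin{equation}\label{claim}
|\langle QG,Qf_1\rangle-\langle G,\psi\rangle|\lesssim t^\alpha\|G\|_X,\qquad G\in L^2 .
\end{equation}
Indeed, $|c(x)-\kappa|\lesssim t^\alpha|x|^\alpha$ implies
\[
\|Qf_1-g_1\|\lesssim t^\alpha,\qquad|(Q-q(\kappa,D))\Delta_0G(x)|\lesssim t^\alpha|x|^\alpha\|\Delta_0G\|,
\]
and \eqref{compQ} gives $\|\Delta_0QG-Q\Delta_0G\|\lesssim t^\alpha\|G\|_X$. The function $g_1$ is Schwartz and $\Delta_0g_1=g_1$. So, up to errors $O(t^\alpha\|G\|_X)$, we may replace $\langle QG,Qf_1\rangle$ successively by $\langle\Delta_0QG,g_1\rangle$, by $\langle Q\Delta_0G,g_1\rangle$, and by $\langle q(\kappa,D)\Delta_0G,g_1\rangle=\langle G,\psi\rangle$. This proves \eqref{claim}.

By \eqref{form} and Proposition \ref{p:red}(a),(b),
\[
\re\langle Qd^\sharp G,QG\rangle\le Ct^\theta\|G\|_X^2,\qquad G\in L^2 .
\]
Take $G=zf_1+f$, where $f\in L^2$, $\|f\|_{X^K}\le1$, and $z\in\mathbb C$ has modulus $A^{1/2}$. By Proposition \ref{p:red}(c), $\|Qd^\sharp f_1\|\lesssim t^\theta$ and $\|Qd^\sharp f\|\lesssim t^\theta A$. Hence all terms other than $\re\big(\bar z\langle Qd^\sharp f,Qf_1\rangle\big)$ are $O(t^\theta A)$. Choosing the argument of $z$, we find $|\langle Qd^\sharp f,Qf_1\rangle|\lesssim t^\theta A^{1/2}$. Now \eqref{claim} with $G=d^\sharp f$, and duality, give
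\[
\|(d^\sharp)^*\psi\|_{Y^K}\lesssim t^\theta\big(A^{1/2}+t^\alpha A\big).
\]
Since $\sum_{n\ge1}u_n^\sharp=m^\sharp$, we have
\[
m^\sharp\psi=(d^\sharp)^*\psi+\sum_{n\ge1}(1-h_n(D))(u_n^\sharp\psi).
\]
By \eqref{gain} and Proposition \ref{p:red}(c) it follows that, for every $k\ge0$,
\[
\|m^\sharp\psi\|_{Y^K}\lesssim t^\theta M,\qquad M:=A^{1/2}+(2^{-\nu_0\alpha}+2^{-k})A+2^{km_+}.
\]
Let $\zeta$ be as in Lemma \ref{l:mult}. By that lemma $\zeta/\psi\in C_c^\infty$ is a multiplier of $Y^K$, so $\|\zeta m^\sharp\|_{Y^K}\lesssim t^\theta M$. We apply \eqref{loc} to $m^\sharp$, recalling that $\Delta_jm^\sharp=\Delta_jm$ for $j\ge2$ and that $\|m^\sharp\|_\infty+\|\Delta_1m\|_\infty\lesssim t^\theta$. As $x_0$ is arbitrary, we get in the original variables
\[
\omega_\nu^K(m)\lesssim2^{-\nu\theta}M,\qquad\nu\ge\nu_0 .
\]
By Lemma \ref{l:comp} the same bound holds for $c=1/m$. Thus $A\le CM$. Fixing $k$ and $\nu_0$ large, we conclude that $A$ is bounded independently of $K$. Letting $K\to\infty$ gives $\omega_\nu(c)\lesssim2^{-\nu\theta}$ for $\nu\ge\nu_0$. For $\nu<\nu_0$ we have $\omega_\nu(c)\le C_{\nu_0}(1+\omega_{\nu_0}(c))$. This proves (iii).
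\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{l:dual}, \ref{l:mult} and \ref{l:comp}, $d(x,tD)=\sum u_nh_n(tD)$ is bounded on $X=H^{-1/c}$, locally uniformly in $t>0$. So is its derivative in $t$, because $\xi h_n'=(n+1)(h_n-h_{n+1})$. Hence $U(t,s)$ extends to an isomorphism of $X$, and the $X$-valued solutions on $(0,\infty)$ are exactly the functions $f(t)=U(t,T)f(T)$ with $f(T)\in X$.

Take $T$ so small that \eqref{suff} and Proposition \ref{p:red}(a) hold for $t\le T$. By \eqref{Xnu},
\begin{equation}\label{coer}
\|f\|_X\lesssim\|Q_tf\|\le C_t\|f\|_X,\qquad0<t\le T .
\end{equation}
For an $L^2$-valued solution, $g(t)=Q_tf(t)$ satisfies $\|g'\|\lesssim t^{\theta/2-1}\|g\|$, by \eqref{ident} and \eqref{suff}. Together with Theorem \ref{t1}(ii), this gives for $0<s\le t\le T$
\begin{equation}\label{gron}
e^{-Ct^\theta}\|g(s)\|\le\|g(t)\|\le e^{Ct^\theta}\|g(s)\|,\qquad\|g(t)-g(s)\|\lesssim t^{\theta/2}\|g(t)\|.
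\end{equation}
By density, \eqref{gron} holds for all $X$-valued solutions. So $g(t)$ has a limit $g_0\in L^2$ as $t\to0$, and the linear map $\mathcal T:f(T)\mapsto g_0$ satisfies $\|\mathcal Tf(T)\|\approx\|f(T)\|_X$. In particular its range is closed.

By \eqref{Qid}, $Q_s\to I$ strongly on $L^2$ as $s\to0$. Given $\phi\in L^2$, the solution with $f(s)=\phi$ has $\|g_0-Q_s\phi\|\lesssim s^{\theta/2}\|\phi\|$. Letting $s\to0$, we see that the range of $\mathcal T$ is dense. Hence $\mathcal T:X\to L^2$ is an isomorphism.

Finally, \eqref{coer} gives $\|f(t)-g_0\|_X\lesssim\|g(t)-Q_tg_0\|\to0$. So every $X$-valued solution is continuous up to $t=0$, with $f(0)=\mathcal Tf(T)$. The unique solution with datum $f_0$ is therefore $U(t,T)\mathcal T^{-1}f_0$. The asymptotics of $E$ follow from \eqref{gron} as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $m_->1/2$, (ii) implies (iii) by \eqref{elem}. Integrating the inequality of Theorem \ref{t1} shows that (iii) implies (i).

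Assume (i), and fix $a$ with $1/2<a<\min\{m_-,1\}$. We do not rescale. Constants may depend on $T$, but they are unchanged if $c$ is translated, so it suffices to estimate $c$ on $[0,1]$. For $T/2\le s\le T$ consider the real function
\[
v(s)=U(T,s)^*Q_T^*\mathbf 1_{[-2,2]} .
\]
By (i) and \eqref{eq},
\begin{equation}\label{adj}
|\langle f,v(s)\rangle|\lesssim\|Q_sf\|\quad\text{for all }f\in L^2,\qquad s\,\partial_sv=-mv+r(x,sD)^*v .
\end{equation}
By Lemma \ref{l:meas}, $\|Q_sf\|\lesssim\|f\|_{H^{-a}}$, so $v(s)$ is bounded in $H^a$. It is Lipschitz in $s$ with values in $L^2$. By interpolation it is H\"older continuous in $s$ with values in $L^\infty$. Lemma \ref{l:meas} also gives $v(T)\gtrsim1$ on $[-2,2]$. Hence, for a fixed $s_0<T$ close to $T$, the function $V=\int_{s_0}^Tv(s)\,ds/s$ satisfies $1\lesssim V\lesssim1$ on $[-2,2]$. Integrating \eqref{adj}, we get
\begin{equation}\label{mV}
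mV=v(s_0)-v(T)+\int_{s_0}^Tr(x,sD)^*v(s)\,\frac{ds}s,\qquad\zeta m=\zeta F(V)\cdot mV .
\end{equation}
Here $\zeta$ is as in Lemma \ref{l:mult}, and $F\in C_c^\infty((0,\infty))$ is a fixed function with $F(z)=1/z$ on $V([-2,2])$.

By Lemma \ref{l:meas}, $V$ and $mV$ are bounded in the algebra $H^a$. Therefore so is $\zeta m$. Translating, we conclude that $m$ and $c$ belong to $H^a_{\rm ul}\subset C^\theta$, where $\theta=a-1/2$. In particular \eqref{H} holds, and $A=1+\omega_0^K(c)$ is finite for each $K<\infty$.

Now Lemma \ref{l:Q} gives $\|Q_sf\|\lesssim\|f\|_X$. By \eqref{adj} and duality, $v(s)$ and $V$ are bounded in $Y$, and hence in $Y^K$. By \eqref{elem} and Lemmas \ref{l:mult} and \ref{l:comp}, multiplication by $\zeta F(V)$ has norm $\lesssim1$ on $Y^K$, and multiplication by $u_n$ has norm $\lesssim\beta^nA$. From \eqref{series} and \eqref{gain} we get, for every $k\geq0$,
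\[
\|r(x,sD)^*v(s)\|_{Y^K}\lesssim2^{-k}A+2^{km_+}.
\]
By \eqref{mV}, $\|\zeta m\|_{Y^K}$ obeys the same bound. So does $\omega_0^K(m)$, by \eqref{loc} and translation. Lemma \ref{l:comp} then gives $A\lesssim2^{-k}A+2^{km_+}$. Fixing $k$ large and letting $K\to\infty$, we obtain $\omega_0(c)<\infty$, which is (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACF} V. Arnaiz, \'A. Castro, D. Faraco, \emph{Semiclassical estimates for pseudodifferential operators and the Muskat problem in the unstable regime}, arXiv:2001.06361.
\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981).
\bibitem{Cam} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{CCF} \'A. Castro, D. C\'ordoba, D. Faraco, \emph{Mixing solutions for the Muskat problem}, Invent. Math. 226 (2021); arXiv:1605.04822.
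\bibitem{CG} D. C\'ordoba, F. Gancedo, \emph{Contour dynamics of incompressible 3-D fluids in a porous medium with different densities}, Comm. Math. Phys. 273 (2007).
\bibitem{DHR} L. Diening, P. H\"ast\"o, S. Roudenko, \emph{Function spaces of variable smoothness and integrability}, J. Funct. Anal. 256 (2009); arXiv:0711.2354.
\bibitem{FSz} C. F\"orster, L. Sz\'ekelyhidi Jr., \emph{Piecewise constant subsolutions for the Muskat problem}, Comm. Math. Phys. 363 (2018).
\bibitem{Leo} H.-G. Leopold, \emph{On Besov spaces of variable order of differentiation}, Z. Anal. Anwendungen 8 (1989).
\bibitem{LM} P. Luna-Velasco, F. Mengual, \emph{Mixing zone dynamics for the Saffman--Taylor instability with viscosity jump}, arXiv:2610.34504.
\bibitem{Mey} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981).
\bibitem{NSz} F. Noisette, L. Sz\'ekelyhidi Jr., \emph{Mixing solutions for the Muskat problem with variable speed}, arXiv:2005.08814.
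\bibitem{Otto} F. Otto, \emph{Evolution of microstructure in unstable porous media flow: a relaxational approach}, Comm. Pure Appl. Math. 52 (1999).
\bibitem{Str} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967).
\bibitem{Sze} L. Sz\'ekelyhidi Jr., \emph{Relaxation of the incompressible porous media equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{YZY} D. Yang, C. Zhuo, W. Yuan, \emph{Triebel--Lizorkin-type spaces with variable exponents}, arXiv:1503.04510.
\end{thebibliography}

\end{document}
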